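\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\hB}{\widehat{\mathbf B}}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\Br}{\mathrm{Br}}
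\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Local WMCGs and Stokes braids]{Local wild mapping class groups are centralisers of Stokes braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douçot, Rembado and Tamiozzo showed that the pure local wild mapping class group of an untwisted irregular type of type $A$ is a group of cabled braids. We give a description which holds for every complex reductive Lie algebra and every irregular class, twisted or not, with any number of levels. The space of admissible deformations is aspherical, and its fundamental group is the centraliser of the Stokes braid in a generalised braid group.

We also determine which braids are Stokes braids, and construct the three-coloured operad conjectured by those authors. The main tool is a braid Springer theory for arbitrary simplicial arrangements, proved without any classification.
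\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General aim}

At a pole, a meromorphic connection on a principal $G$-bundle has an irregular type $Q$. This is a polynomial in a root of $1/z$ with coefficients in a Cartan subalgebra, and its Weyl orbit is the irregular class $\Theta$. Their admissible deformations form spaces $\bB_Q$ and $\bB_\Theta$. The fundamental groups $\Gamma_Q$ and $\Gamma_\Theta$ of these spaces are the pure and the full \emph{local wild mapping class groups} (WMCGs), which act on wild character varieties by isomonodromy~\cite{Boa14,BY}.

Restricting $Q$ to a small circle around the pole gives a second topological object, the \emph{Stokes braid} $\beta_Q$. Any loop of admissible deformations produces a braid commuting with $\beta_Q$. The aim of this article is to prove that every such braid comes from exactly one loop, up to homotopy.

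\subsection{Braiding at an irregular singularity}

For generic untwisted $Q$, the group $\Gamma_Q$ is the pure braid group of $\g = \operatorname{Lie}(G)$~\cite{Boa02}. Douçot--Rembado--Tamiozzo~\cite{DRT} treated nongeneric untwisted types. They decomposed $\Gamma_Q$ along a fission tree for classical $\g$. In type $A$ they realised it as a group of cabled braids~\cite[Thm.~9.1]{DRT}, and they conjectured an operadic extension to the other classical types~\cite[Conj.~9.1]{DRT}.

The full untwisted groups were then studied in~\cite{DR}, and the twisted groups of type $A$ in~\cite{BDR}. The most general results we know are those of Douçot--Rembado--Yamakawa~\cite{DRY}. They write $\bB_Q$ as a product of hyperplane complements for any $G$ and any twist, and identify the factors for classical $\g$. When the leading coefficient of $Q$ is regular, they relate $\Gamma_\Theta$ to the centraliser of a periodic braid. This uses the braid Springer theory of Bessis~\cite{Bes15} (cf.~\cite{BDM,Gar}).

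Stokes braids for general $G$ appear, e.g., in~\cite{HJ}. Jakob--Kamgarpour--Le--Trinh~\cite{JKLT} write the braid of an untwisted formal loop as a product of full twists. They also show that in general its conjugacy class depends only on the root valuation datum of~\cite{GKM}. These are statements about connected components of deformation spaces, whereas we determine the whole homotopy type.

Finally, centralisers in the classical braid groups are described in~\cite{GW}. For simplicial arrangements, Davis--Huang~\cite{DH} prove that the neighbourhood of a flat is $\pi_1$-injective, and compute the centraliser of the full twist about an irreducible flat, following Paris~\cite{Par}. Our untwisted case is close to their results. The twisted case needs a new ingredient, Thm.~\ref{thm:C} below.

\subsection{Main results and layout of the paper}

Let $\ft \subseteq \g$ be a Cartan subalgebra, with Weyl group $W$. Let $Z \subseteq \ft$ be the common kernel of the roots which annihilate $Q$, and $Z_{\reg} \subseteq Z$ the complement of the other root hyperplanes. The setwise stabiliser of $Z$ in $W$ induces a group $W(Z) \subseteq \GL(Z)$. Put
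\[
\PB_Z = \pi_1(Z_{\reg}), \qquad \Br_Z = \pi_1\bigl(Z_{\reg}/W(Z)\bigr).
\]
One calls $Q$ \emph{toral} if $Z = \ft$. In that case these are the pure and full $\g$-braid groups $\PB_\g \subseteq \Br_\g$. The remaining definitions are in \S~\ref{sec:def}.

\begin{introthm}[cf.~\S~\ref{sec:general}]\label{thm:A}
Let $Q$ be any irregular type for a complex reductive Lie algebra, possibly ramified and possibly with an interior twist, and let $\Theta$ be its class. Then $\bB_Q$ and $\bB_\Theta$ are aspherical, and evaluation near the pole induces isomorphisms onto centralisers:
\[
\Gamma_Q \xrightarrow{\ \simeq\ } C_{\PB_Z}(\beta_Q), \qquad \Gamma_\Theta \xrightarrow{\ \simeq\ } C_{\Br_Z}(\beta_Q).
\]
\end{introthm}

For untwisted $Q$ the evaluation morphism is an iterated cabling (\S~\ref{sec:untwisted}). So Thm.~\ref{thm:A} extends the cabling theorem of~\cite{DRT} to all local WMCGs, and identifies the image. It also implies that all local WMCGs are linear groups (Cor.~\ref{cor:linear}).

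The next result says which braids occur. Write $\tau \in \PB_\g$ for the full twist, and $\tau_I$ for the full twist of the standard parabolic subgroup given by a set $I$ of simple roots.

\begin{introthm}[cf.~\S~\ref{sec:which}]\label{thm:B}
Consider toral irregular classes without interior twist.
\begin{enumerate}
\item An element of $\Br_\g$ is conjugate to a Stokes braid if and only if one of its positive powers is conjugate to
\begin{equation}\label{eq:multitwist}
\tau^p \, \tau_{I_1}^{-1} \cdots \tau_{I_p}^{-1}, \qquad \text{for some } p \geq 1 \text{ and } \varnothing = I_1 \subseteq \dots \subseteq I_p.
\end{equation}
\item Two classes are admissible deformations of each other if and only if their Stokes braids are conjugate.
\item Restriction to a small circle is a weak homotopy equivalence from $\bB_\Theta$ to a connected component of the free loop space of $\ft_{\reg}/W$.
\end{enumerate}
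\end{introthm}

In the twisted case, each level of $Q$ contributes the trace of a restricted root arrangement on an eigenspace. These restrictions need not be reflection arrangements, so Bessis' theory does not apply to them. They are simplicial, however, and this is enough.

\begin{introthm}[cf.~\S~\ref{sec:springer}]\label{thm:C}
Let $M$ be the complexified complement of a real simplicial arrangement. Let $\sigma = \eta g$, where $\eta$ is a root of unity and $g$ is a real linear automorphism of finite order preserving the arrangement. Then every finite-order lift of $\sigma$ to the universal cover of $M$ has a nonempty contractible fixed locus.
\end{introthm}

The only input is Deligne's lattice of galleries~\cite{Del}, recalled in \S~\ref{sec:chambers}. The same lattice controls cabling (\S~\ref{sec:cabling}), and this settles~\cite[Conj.~9.1]{DRT}. As in the type-$A$ case of op.~cit., we take the operad in that conjecture to be a nonsymmetric one whose compositions are group morphisms.

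\begin{introthm}[cf.~\S~\ref{sec:operad}]\label{thm:D}
There is a three-coloured operad $\mathscr P$ extending the pure braid group operad, whose compositions are injective group morphisms, such that $\mathscr P(\mathcal T_Q) \simeq \Gamma_Q$ for the generalised fission tree $\mathcal T_Q$ of every untwisted irregular type of type $A$, $B$, $C$ or $D$.
\end{introthm}

\subsubsection*{Conventions}

An \emph{arrangement} $\cA$ is a finite, possibly empty, set of linear hyperplanes $H = \Ker(\alpha_H)$ in a real vector space $V_\R$. Its \emph{complement} is taken in the complexification $V$. It is \emph{simplicial} if the equations of the walls of each chamber are linearly independent. A \emph{flat} is an intersection of hyperplanes of $\cA$, possibly $V$ itself. For a flat $Y$, the localisation $\cA_Y$ consists of the hyperplanes containing $Y$, and the restriction $\cA^Y$ consists of the traces on $Y$ of the others. Root arrangements are simplicial, and both operations preserve this property.

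We view fundamental groups as groups of deck transformations. A lift $\tilde f$ of a map $f$ to universal covers defines $f_*$ by $\tilde f \circ u = f_*(u) \circ \tilde f$.

\subsection{Two examples}

Take $\g = \mathfrak{gl}_3(\C)$ and
\[
Q = \operatorname{diag}(1,1,0) \, z^{-2} + \operatorname{diag}(-1,1,0) \, z^{-1},
\]
as in~\cite[\S~1.4]{DRT}. In Artin's generators one has $\beta_Q = \tau^2 s_1^{-2}$. Its centraliser in $\PB_3$ is free abelian on $s_1^2$ and $s_2 s_1^2 s_2$, which are the two cabled generators found there.

Now take $\g$ of type $E_8$, and $g \in W$ regular of order $4$. The root hyperplanes cut out on $\Ker(g - i)$ the arrangement of the complex reflection group $G_{31}$ (cf.~\cite{DRY}). Let $Y$ be a flat of the latter, and set
\[
Q = A z^{-5/4} + A' z^{-1/4},
\]
with $A$ generic in $Y$ and $A'$ generic in $\Ker(g-i)$. Up to a vector-space factor, $\bB_Q$ is the product of the complements of the restriction and of the localisation of the $G_{31}$-arrangement at $Y$. Thm.~\ref{thm:A} realises its fundamental group as a centraliser in the pure braid group of type $E_8$. It also shows that every restriction of the $G_{31}$-arrangement is aspherical; see~\cite{ADR} for this question for general complex reflection groups.

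\section{Admissible deformations and Stokes braids}\label{sec:def}

\subsection{Deformation spaces}

We use the setting of~\cite{DRT,DRY}. Let $G$ be a connected complex reductive group with a maximal torus, and let $\ft \subseteq \g$ be the Lie algebras, $\Phi$ the root system and $W$ the Weyl group. The cocharacters give $\ft$ a real structure. Fix a finite-order automorphism $\varphi$ of the root datum, acting on $\ft$. This is the \emph{interior twist}, and $\varphi = 1$ for ordinary principal bundles.

Given a local coordinate $z$ and an integer $r \geq 1$, put $\xi = z^{-1/r}$ and $\zeta = e^{2\pi i/r}$. An \emph{irregular type} is a polynomial $Q = \sum_{j=1}^p A_j \xi^j$, with $A_j \in \ft$, such that
\[
Q(\zeta \xi) = g \, Q(\xi) \qquad \text{for some } g \in W\varphi.
\]
It is \emph{untwisted} if $r = 1$ and $g = 1$. Set $d_\alpha = \deg \alpha(Q)$ for $\alpha \in \Phi$, with $\deg 0 = 0$, so that $Z = \bigcap_{d_\alpha = 0} \Ker(\alpha)$.

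\begin{definition}
Let $\hB$ be the space of all $Q' = \sum_{j=1}^p A'_j \xi^j$ with $\deg \alpha(Q') = d_\alpha$ for every $\alpha \in \Phi$. The space of \emph{admissible deformations} of $Q$ is
\[
\bB_Q = \bigl\{ Q' \in \hB \bigm| Q'(\zeta\xi) = g \, Q'(\xi) \bigr\}.
\]
The space $\bB_\Theta$ is the quotient of $\bB_Q$ in which $W$-conjugate points are identified. Their fundamental groups are $\Gamma_Q$ and $\Gamma_\Theta$.
\end{definition}

The element $g$ preserves the function $d$, and hence $Z$. All points of $\hB$ have their coefficients in $Z$. Let $W_Q \subseteq W(Z)$ be the subgroup of elements which preserve $d$ and commute with $g|_Z$.

\begin{lemma}\label{lem:quotient}
The group $W(Z)$ acts freely on $Z_{\reg}$, and $g|_Z$ depends only on $Q$. The group $W_Q$ acts freely on $\bB_Q$, with quotient $\bB_\Theta$.
\end{lemma}

\begin{proof}
Suppose that an element of $W$ fixes a point of $Z_{\reg}$ or of $\hB$. By Steinberg's theorem it is a product of reflections in roots with $d_\alpha = 0$, so it is trivial on $Z$. This proves everything except the description of the quotient.

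Clearly $W_Q$ preserves $\bB_Q$. Conversely, let $Q'$ and $wQ'$ lie in $\bB_Q$, with $w \in W$. Then $w$ preserves $d$ and $Z$. Moreover $g^{-1} w^{-1} g w \in W$ fixes $Q'$, so it is trivial on $Z$.
\end{proof}

Increasing $p$, or replacing $r$ by a multiple, multiplies $\bB_Q$ by a vector space on which $W_Q$ acts linearly. This changes no homotopy type, so \emph{we assume that $g^r = 1$}.

\subsection{Stokes braids}\label{sec:stokes}

Put $V = Z$, let $\cA$ be the restriction of the root arrangement to $Z$, and let $M = Z_{\reg}$ be its complement. Then
\begin{equation}\label{eq:setting}
\cA \text{ is simplicial}, \qquad A_j \in V, \qquad d_H := \deg \alpha_H(Q) \geq 1 \quad \text{for all } H \in \cA.
\end{equation}
The space $\hB$ consists of the $V$-valued polynomials $\sum_{j=1}^p A'_j \xi^j$ with the same degrees $d_H$. It makes sense for any pair $(\cA,Q)$ satisfying~\eqref{eq:setting}, as do the objects $\bB_j$, $e_t$ and $\hat\beta$ which we now define.

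Let $Z_j = \bigcap_{d_H < j} H$. This flat contains $A_j, \dots, A_p$, so it lies on no hyperplane with $d_H \geq j$. Imposing the degree conditions on one coefficient at a time gives (cf.~\cite[Prop.~2.1]{DRT})
\begin{equation}\label{eq:product}
\hB = \prod_{j=1}^p \bB_j, \qquad \bB_j = Z_j \setminus \bigcup_{d_H = j} H.
\end{equation}
Here $\bB_j$ is the complement of the simplicial arrangement $(\cA_{Z_{j+1}})^{Z_j}$.

For $Q' \in \hB$ define the radius
\[
R(Q') = 1 + \sum_{H \in \cA} \, \sum_{j < d_H} \bigl| \alpha_H(A'_j) / \alpha_H(A'_{d_H}) \bigr|.
\]
If $|\xi| \geq R(Q')$, the leading term of each $\alpha_H(Q'(\xi))$ has larger modulus than the sum of the other terms. Hence there are evaluation maps
\[
e_t \colon \hB \longrightarrow M, \qquad e_t(Q') = Q'\bigl( R(Q') \, e^{2\pi i t/r} \bigr), \qquad t \in \R.
\]
Lift them, continuously in $t$, to maps $\tilde e_t \colon \tB \to \wt M$ between universal covers. They all induce the same morphism $e_* \colon \pi_1(\hB) \to \pi_1(M)$. There is also an element $\hat\beta \in \pi_1(M)$ such that $\tilde e_{t+r} = \hat\beta \circ \tilde e_t$.

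On $\bB_Q$ one has $e_{t+1} = g \circ e_t$. Choose a point $\wt Q \in \tB$ over $Q$.

\begin{definition}
The \emph{Stokes braid} $\beta_Q$ is the lift of $g|_Z$ to $\wt M$ which satisfies $\tilde e_{t+1}(\wt Q) = \beta_Q \, \tilde e_t(\wt Q)$ for all $t$.
\end{definition}

Other choices of lifts conjugate $\beta_Q$ by an element of $\PB_Z$. The group $\Br_Z$ consists of the lifts to $\wt M$ of the elements of $W(Z)$. If $\varphi = 1$ it contains $\beta_Q$, which is then the class of the loop $t \mapsto e_t(Q)$ in $M/W(Z)$. In general, the centralisers in Thm.~\ref{thm:A} consist of the elements commuting with $\beta_Q$ as homeomorphisms of $\wt M$.

\section{Lifted chambers}\label{sec:chambers}

Let $\cA$ be a simplicial arrangement with complement $M$, and put $P = \pi_1(M)$. Let $\cL$ be the set of connected components of the preimage of $M \cap V_\R$ in $\wt M$. Each $x \in \cL$ lies over a chamber, whose walls we also call the walls of $x$. The group $P$ acts simply transitively on the elements over a given chamber.

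The \emph{height} $h_H \colon \wt M \to \R$ is a continuous determination of $\frac1\pi \arg \alpha_H$, to which we are free to add an integer. It takes integer values on $\cL$. Let $\Delta$ be the time-$\pi$ map of the lift of the flow $v \mapsto e^{it} v$. It raises all heights by one, and commutes with every lift of a linear automorphism of $M$. The \emph{full twist} $\tau = \Delta^2$ is central in $P$.

For a chamber $C$, the set
\[
\Omega_C = M \cap (V_\R + i \, \overline C)
\]
is star-shaped about any point of $iC$, and contains every chamber. Given $x$ over $C$ and a chamber $C'$, let $x[C'] \in \cL$ be the element over $C'$ in the same lift of $\Omega_C$ as $x$. Then $x[-C] = \Delta x$. The difference $h_H(x[C']) - h_H(x)$ is $1$ if $H$ separates $C$ from $C'$, and $0$ otherwise.

If $C$ and $C'$ are adjacent across $H$, we call $x[C']$ the \emph{upper cover} of $x$ across $H$, and $x$ the \emph{lower cover} of $x[C']$. Let $\leq$ be the partial order generated by covers. Heights are nondecreasing, comparable elements with the same heights are equal, and intervals are finite. The order is preserved by $\Delta$ and by all lifts of real linear automorphisms of $\cA$.

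\begin{theorem}[{Deligne~\cite{Del}}]\label{thm:deligne}
\leavevmode
\begin{enumerate}
\item[(D1)] The poset $\cL$ is a lattice.
\item[(D2)] The interval $[x, \Delta x]$ consists of the elements $x[C']$. Within it, $x' \leq x''$ if and only if $h_H(x') \leq h_H(x'')$ for all $H$.
\item[(D3)] For all $x, x' \in \cL$ one has $\Delta^{-n} x \leq x' \leq \Delta^n x$ when $n$ is large.
\end{enumerate}
\end{theorem}

In current terminology, positive galleries form a Garside category whose groupoid of fractions is the fundamental groupoid of $M$, with one base point per chamber (cf.~\cite{Bes06,DH}). Thm.~\ref{thm:deligne} is this statement, read on the universal cover.

\begin{lemma}\label{lem:join}
Let $\mathcal S$ be a set of walls of $x$. The join of the upper covers of $x$ across these walls is the element of $[x,\Delta x]$ whose heights differ from those of $x$ exactly at the hyperplanes containing $\bigcap \mathcal S$. The same holds for the meet of the lower covers, in $[\Delta^{-1}x, x]$.
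\end{lemma}

\begin{proof}
Let $x$ lie over $C$, and choose all equations to be positive on $C$. The hyperplanes containing $\bigcap \mathcal S$ are those separating $C$ from the opposite chamber about the corresponding face. Their equations are nonnegative combinations of the equations of $\mathcal S$. So any chamber separated from $C$ by all of $\mathcal S$ is separated from $C$ by all of these hyperplanes. Now apply (D2).
\end{proof}

\section{Cabling}\label{sec:cabling}

Let $Y$ be a flat of a simplicial arrangement $\cA$. We write $M^Y, P^Y, \cL^Y$ for the objects attached to $\cA^Y$, and $M_Y, P_Y, \cL_Y$ for those attached to $\cA_Y$. Thus $M^Y \subseteq Y$ and $M_Y \subseteq V$. Define
\begin{equation}\label{eq:cabling}
c \colon M^Y \times M_Y \longrightarrow M, \qquad c(v,w) = \lambda v + w, \qquad \lambda = 1 + \sum_{H \not\supseteq Y} \Bigl| \frac{\alpha_H(w)}{\alpha_H(v)} \Bigr|.
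\end{equation}
Up to homotopy, one may use any continuous $\lambda > 0$ such that $\lambda |\alpha_H(v)| > |\alpha_H(w)|$ for $H \not\supseteq Y$. A lift of $c$ gives the \emph{cabling morphism} and a map of lifted chambers:
\[
\gamma \colon P^Y \times P_Y \longrightarrow P, \qquad \iota \colon \cL^Y \times \cL_Y \longrightarrow \cL.
\]
The map $\iota$ is $\gamma$-equivariant. Since $c$ commutes with multiplication by $e^{it}$, one has
\[
\iota(\Delta f, \Delta y) = \Delta \iota(f,y), \qquad \gamma(\tau,\tau) = \tau.
\]
If $H \supseteq Y$ then $\alpha_H(c(v,w)) = \alpha_H(w)$, and otherwise $\alpha_H(c(v,w))/\alpha_H(v)$ has positive real part. So we can normalise the heights in such a way that
\begin{equation}\label{eq:heights}
h_H \bigl( \iota(f,y) \bigr) =
\begin{cases}
h_H(y) & \text{if } H \supseteq Y, \\
h_{H \cap Y}(f) & \text{if } H \not\supseteq Y.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:iota}
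The map $\iota$ is order-preserving. Let $H$ be a wall of $\iota(f,y)$. If $H \supseteq Y$, the upper cover of $\iota(f,y)$ across $H$ is $\iota(f,y')$ for an upper cover $y'$ of $y$. Otherwise $H \cap Y$ is a wall of $f$.
\end{lemma}

\begin{proof}
Let $f$ and $y$ lie over $F$ and $D$. Then $x = \iota(f,y)$ lies over the chamber $C \subseteq D$ having $F$ as a face. For $w \in D$, the map $c(\cdot,w)$ sends $\Omega_F$ into $\Omega_C$. Next, any chamber of $\cA_Y$ can be reached from $D$ by a path in $\Omega_D$ whose imaginary part stays on a ray of $C$. For $v \in F$, the map $c(v,\cdot)$ sends this path into $\Omega_C$.

Hence replacing $f$ or $y$ by an upper cover gives an element of $[x,\Delta x]$, and $\iota$ preserves the order. A wall of $C$ containing $Y$ is a wall of $D$, so the second claim follows from~\eqref{eq:heights}. The last claim holds because $C$ is simplicial.
\end{proof}

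The next statement is essentially Property~A of~\cite{DH}. We include a proof, by the usual greedy normal form.

\begin{proposition}\label{prop:injective}
The morphism $\gamma$ is injective.
\end{proposition}

\begin{proof}
The composite of $c$ with the inclusion $M \subseteq M_Y$ is homotopic to the second projection, so $\Ker(\gamma) \subseteq P^Y \times 1$. It therefore suffices to show that $\iota(f) := \iota(f,y)$ is injective in $f$, for a fixed $y$. We first prove that
\begin{equation}\label{eq:greedy}
\iota(f) \wedge \Delta \iota(f_0) = \iota(f \wedge \Delta f_0) \qquad \text{whenever } f_0 \leq f.
\end{equation}

Put $f_k = f \wedge \Delta^k f_0$ and $x_k = \iota(f_k)$. Then $f_k = f$ for large $k$, and $f_k = f_{k+1} \wedge \Delta f_{k-1}$ for $k \geq 1$. We claim that $x_k = x_{k+1} \wedge \Delta x_{k-1}$. If not, the upper cover of $x_k$ across some wall $H$ lies below both $x_{k+1}$ and $\Delta x_{k-1}$. By~\eqref{eq:heights} we have $H \not\supseteq Y$, so $H \cap Y$ is a wall of $f_k$. The elements $f_{k+1}$ and $\Delta f_{k-1}$ lie in $[f_k, \Delta f_k]$, and both have larger height than $f_k$ at this wall. By (D2) they lie above a common upper cover of $f_k$, a contradiction.

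Since $\Delta x_0 \leq \Delta x_{k-1}$, the claim gives $x_{k+1} \wedge \Delta x_0 = x_k \wedge \Delta x_0$ for $k \geq 1$. So all these meets equal $x_1$, which proves~\eqref{eq:greedy}.

Now suppose $\iota(f) = \iota(f')$, and take $f_0 = f \wedge f'$. By~\eqref{eq:greedy} and~\eqref{eq:heights}, the elements $f \wedge \Delta f_0$ and $f' \wedge \Delta f_0$ have the same heights. They are equal by (D2), so both are $f_0$. Thus no upper cover of $f_0$ lies below $f$ or $f'$, and $f = f_0 = f'$.
\end{proof}

The following extends Property~C of~\cite{DH} from full twists to all sufficiently positive elements. The proof is a ribbon argument in the manner of~\cite{Par}.

\begin{proposition}\label{prop:centraliser}
Let $b \in P_Y$ satisfy $\Delta y_0 \leq b y_0$ for some $y_0 \in \cL_Y$. Then the centraliser of $\gamma(1,b)$ in $P$ is $\gamma \bigl( P^Y \times C_{P_Y}(b) \bigr)$.
\end{proposition}

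\begin{proof}
Write $B = \gamma(1,b)$. We show that every $x \in \cL$ with $x \leq Bx$ lies in the image of $\iota$. By (D3) some element of the image lies below $x$. Choose a maximal one, $\iota(f,y)$, and suppose that it differs from $x$. Then its upper cover $a$ across some wall $H$ satisfies $a \leq x$. By maximality and Lem.~\ref{lem:iota}, $H \not\supseteq Y$. Let $f'$ be the upper cover of $f$ across $H \cap Y$.

Choose $m$ with $\Delta^{-m} y_0 \leq y \leq \Delta^m y_0$, and put $n = 2m+1$. Then $b^n y \geq \Delta^{n-m} y_0 \geq \Delta y$. Hence
\[
B^n x \geq x \geq a, \qquad B^n x \geq \iota(f, b^n y) \geq \iota(f, \Delta y).
\]
The walls of $\iota(f,y)$ containing $Y$ have intersection $Y$. By Lem.~\ref{lem:join} and~\eqref{eq:heights}, the join of the upper covers across them is $\iota(f,\Delta y)$. Adding the wall $H$, the same lemma gives $a \vee \iota(f,\Delta y) = \iota(f',\Delta y)$. Therefore
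\[
B^n x \geq \iota(f',\Delta y) \vee \iota(f, b^n y) = \iota(f', b^n y).
\]
The last equality holds because the right-hand side is an upper bound, each of whose heights is attained by one of the two terms. Applying $B^{-n}$ gives $x \geq \iota(f',y)$, contradicting maximality.

Now let $u \in P$ commute with $B$, and put $x_0 = \iota(f_0,y_0)$ for any $f_0$. Then $x_0 \leq B x_0$, so $u x_0 \leq B u x_0$, and $u x_0 = \iota(f,y)$ for some $f$ and $y$. The chamber under $\iota(f,y)$ determines those under $f$ and $y$. Thus $(f,y) = (u_1 f_0, u_2 y_0)$ for some $(u_1,u_2) \in P^Y \times P_Y$, and $u = \gamma(u_1,u_2)$. By Prop.~\ref{prop:injective}, $u_2$ commutes with $b$. The opposite inclusion is clear.
\end{proof}

\section{The untwisted case}\label{sec:untwisted}

\begin{theorem}\label{thm:untwisted}
For any pair $(\cA,Q)$ satisfying~\eqref{eq:setting}, the morphism $e_* \colon \pi_1(\hB) \to P$ is injective, with image $C_P(\hat\beta)$.
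\end{theorem}

\begin{proof}
We use induction on $p$, proving also that $b = \tau^p \hat\beta^{-1}$ satisfies $x \leq bx$ for some $x \in \cL$. If $p = 0$ then $\cA$ is empty, and there is nothing to prove.

Let $p \geq 1$ and $Y = Z_p$. The arrangement $\cA_Y$ and the truncation $Q_{<p} = Q - A_p \xi^p$ satisfy~\eqref{eq:setting}, with $p-1$ in place of $p$. Denote the associated objects by $\hB'$, $e'_t$, $\hat\beta'$ and $b'$. Then $\hB = M^Y \times \hB'$.

For $Q' \in \hB$, writing $R = R(Q')$ and $\omega = e^{2\pi i t/r}$, we have
\[
e_t(Q') = R^p \cdot \omega^p A'_p + Q'_{<p}(R\omega).
\]
Here $R^p$ is an allowed value of $\lambda$ in~\eqref{eq:cabling}. After replacing it by the standard value, we can shrink the radius in the second term to $R(Q'_{<p})$. So $e_t(Q')$ is homotopic to $c \bigl( \omega^p A'_p, e'_t(Q'_{<p}) \bigr)$, as a map on $(\R/r\Z) \times \hB$. With compatible lifts, it follows that
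\begin{equation}\label{eq:recursion}
e_* = \gamma \circ (\mathrm{id} \times e'_*), \qquad \hat\beta = \gamma(\tau^p, \hat\beta'), \qquad b = \gamma(1, \tau b').
\end{equation}

The first identity and Prop.~\ref{prop:injective} show that $e_*$ is injective. By induction there is $y_0$ with $y_0 \leq b' y_0$, and then $\Delta y_0 \leq \tau b' y_0$. As full twists are central, Prop.~\ref{prop:centraliser} gives
\[
C_P(\hat\beta) = C_P(b) = \gamma \bigl( P^Y \times C_{P_Y}(\hat\beta') \bigr).
\]
By induction this is the image of $e_*$. Finally, $x = \iota(f,y_0)$ satisfies $x \leq bx$ for any $f$.
\end{proof}

\section{Springer theory for simplicial arrangements}\label{sec:springer}

Here we prove Thm.~\ref{thm:C}. The difficulty is that multiplication by $\eta$ does not permute the real chambers. We therefore replace $M$ by a homotopy equivalent union of faces of a larger real arrangement, on which $\eta$ acts by a shift.

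The lattice $\Lambda$ below is a form of Bessis' divided Garside category~\cite{Bes06}, and the final induction is a Morse-theoretic argument in the style of~\cite{BB}. The comparison with $M$ uses the classical fact that averaging does not create sign changes. A related use of a linear flow to reach an eigenspace appears in~\cite{HN}.

\subsection{Discrete half-turns}

Write $\eta = e^{i\pi m/N}$, with $N \geq 3$. Let $E$ be the space of real sequences $(a_k)_{k \in \Z}$ with $a_{k+N} = -a_k$. Let $K \subseteq E$ be the open set of sequences with $N-1$ consecutive positive terms; note that $K = -K$. Put
\[
\cU = \bigl\{ v = (v_k) \in V_\R \otimes E \bigm| \alpha_H(v) \in K \text{ for all } H \in \cA \bigr\}.
\]
Let $\sigma$ act on $V_\R \otimes E$ by $(\sigma v)_k = g v_{k+m}$. This action has finite order and preserves $\cU$.

The sequences $\operatorname{Re}(e^{i\pi k/N} a)$, with $a \in \C$, form a plane $E_1 \subseteq E$, and $K \cap E_1 = E_1 \setminus \{0\}$. So the map $u \mapsto \bigl( \operatorname{Re}(e^{i\pi k/N} u) \bigr)_k$ identifies $M$ with $\cU \cap (V_\R \otimes E_1)$, compatibly with $\sigma$.

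\begin{lemma}\label{lem:retract}
The subspace $M$ is a $\sigma$-equivariant strong deformation retract of $\cU$.
\end{lemma}

\begin{proof}
Let $S$ be the shift, $(Sa)_k = a_{k+1}$, and let $s \geq 0$. Take $a \in K$, with $a_{l+1}, \dots, a_{l+N-1} > 0$. If $a_{l+N} \geq 0$, then $a_k + s a_{k+1} > 0$ for $l+1 \leq k \leq l+N-1$. Otherwise $a_l > 0$, and the same holds for $l \leq k \leq l+N-2$. Thus $1 + sS$ preserves $K$, and by symmetry so does $1 + sS^{-1}$. Hence so does the symmetric operator
\[
T_s = |1 + s e^{i\pi/N}|^{-2} \, (1 + sS)(1 + sS^{-1}).
\]

The eigenvalues of $S$ are the $e^{i\pi n/N}$ with $n$ odd. So $T_s$ is the identity on $E_1$, and the eigenvalues of $T_1$ on $E_1^\perp$ lie in $[0,1)$. Put $\Pi_{n+s} = T_s T_1^n$, for integers $n \geq 0$ and $s \in [0,1]$. This is a continuous path of operators which starts at the identity and converges to the orthogonal projection $\Pi_\infty$ onto $E_1$.

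The limit also preserves $K$. Indeed, the sequence $a$ above has positive scalar product with $\bigl( \sin(\pi(k-l)/N) \bigr)_k \in E_1$, so $\Pi_\infty a \neq 0$. The maps $\mathrm{id} \otimes \Pi_t$, for $t \in [0,\infty]$, commute with $\sigma$ and give the retraction.
\end{proof}

\subsection{A combinatorial covering}

The equations $\alpha_H(v_k) = 0$ define a simplicial arrangement in $V_\R \otimes E \simeq V_\R^N$, namely the product of $N$ copies of $\cA$. The set $\cU$ is an open union of its faces. We call \emph{cells} the chambers of this arrangement which lie in $\cU$. So a cell is a sequence $C = (C_k)$ of chambers of $\cA$, with $C_{k+N} = -C_k$, such that each $H$ separates $C_{k-1}$ from $C_k$ for exactly one $k$ modulo $N$. Put
\[
\Lambda = \bigl\{ x \in \cL^\Z \bigm| x_k \leq x_{k+1} \text{ and } x_{k+N} = \Delta x_k \text{ for all } k \bigr\}.
\]
This is a nonempty lattice under termwise operations, with finite intervals. By (D2), each element lies over a cell, and $P$ acts simply transitively on the elements over any cell.

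Let $v \in \cU$. Its \emph{star} $\St(v)$ is the set of $v'$ such that $\alpha_H(v'_k)$ has the sign of $\alpha_H(v_k)$ whenever the latter is nonzero. It is an open convex subset of $\cU$. If $v_k \in H$, then $v_{k-1}$ and $v_{k+1}$ lie strictly on opposite sides of $H$. So for small $\epsilon > 0$ the points $(v_k + \epsilon v_{k \pm 1})_k$ lie in two cells $C^\pm(v) \subseteq \St(v)$.

Let $x \in \Lambda$ lie over $C^-(v)$. For a cell $C' \subseteq \St(v)$, put $x[C'] = (x_k[C'_k])_k$. Any hyperplane separating $C_k^-(v)$ from $C'_k$ contains $v_k$. Any hyperplane containing $v_k$ separates $C_k^-(v)$ from both $C_k^+(v)$ and $C_{k+1}^-(v)$. So (D2) gives
\begin{equation}\label{eq:chain}
x_k \leq x_k[C'_k] \leq x_k[C^+_k(v)] \leq x_{k+1},
\end{equation}
and in particular $x[C'] \in \Lambda$. Conversely, an element between $x$ and $x[C^+(v)]$ lies over a cell in $\St(v)$, by comparison of heights. Thus
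\begin{equation}\label{eq:bijection}
C' \longmapsto x[C'] \ \text{ is a bijection from the cells in } \St(v) \text{ onto } \bigl[ x, x[C^+(v)] \bigr].
\end{equation}

Let $\wt\cU$ be the set of such pairs $\tilde v = (v,x)$. Write $\tilde v^- = x$ and $\tilde v^+ = x[C^+(v)]$; either of these determines $\tilde v$ once $v$ is given. Define
\[
\St(\tilde v) = \bigl\{ \bigl( v', x[C^-(v')] \bigr) \bigm| v' \in \St(v) \bigr\}.
\]
We claim that
\begin{equation}\label{eq:nested}
\tilde v^- \leq (\tilde v')^- \leq (\tilde v')^+ \leq \tilde v^+ \qquad \text{for all } \tilde v' \in \St(\tilde v).
\end{equation}
Indeed, a hyperplane containing $v'_k$ contains $v_k$, so it has $v_{k-1}$ and $v'_{k-1}$ strictly on the same side. Hence it does not separate $C^-_k(v)$ from $C^-_k(v')$. By (D2) this gives $x[C^-(v')] \leq x[C^+(v')]$, and then $(\tilde v')^+ = x[C^+(v')]$. The claim follows from~\eqref{eq:chain}.

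By~\eqref{eq:bijection} and~\eqref{eq:nested}, one has $\St(\tilde v') \subseteq \St(\tilde v)$ whenever $\tilde v' \in \St(\tilde v)$. So the sets $\St(\tilde v)$ are the sheets of a covering $\wt\cU \to \cU$, and $P$ acts simply transitively on its fibres.

\subsection{Fixed points}

Each lift $\tilde g$ of $g$ to $\wt M$ defines an automorphism $(x_k) \mapsto (\tilde g x_{k+m})$ of $\Lambda$, and hence a lift of $\sigma$ to $\wt\cU$.

\begin{proposition}\label{prop:morse}
If such a lift has finite order, its fixed locus $X \subseteq \wt\cU$ is nonempty and contractible.
\end{proposition}

\begin{proof}
The fixed elements of $\Lambda$ form a sublattice $\Lambda'$. It is nonempty, since it contains the join of any orbit. If $\tilde v \in X$ then $\tilde v^\pm \in \Lambda'$, and $X \cap \St(\tilde v)$ is identified with the convex set $\St(v)^\sigma$. In particular $X$ is a manifold.

Let $a \leq a'$ in $\Lambda'$. List the elements of $\Lambda' \cap [a,a']$ as $y^0 = a, y^1, \dots, y^n$, in an order refining $\leq$, and put
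\[
X_l = \bigl\{ \tilde v \in X \bigm| \tilde v^- \geq a, \ \tilde v^+ \in \{ y^0, \dots, y^l \} \bigr\}.
\]
By~\eqref{eq:nested} these sets are open in $X$, and every compact subset of $X$ lies in $X_n$ for suitable $a$ and $a'$. So it suffices to show that each $X_l$ is contractible. The set $X_0$ is the fixed locus of $\sigma$ in the cell under $a$. It is convex, and nonempty by averaging. Now let $l \geq 1$, write $y = y^l$, and let $C$ be the cell under $y$.

\emph{Step 1: a face of $C$.} Let $\cD$ be the set of pairs $(k,H)$ such that $H$ is a wall of $y_k$, and the lower cover of $y_k$ across $H$ lies above $a_k \vee y_{k-1}$. This condition is $N$-periodic in $k$, so we may view $\cD$ as a $\sigma$-stable set of walls of $C$.

It is nonempty. Otherwise $y_k = a_k \vee y_{k-1}$ for all $k$. Iterating gives $y_k = a_k \vee y_{k-j}$ for all $j \geq 1$, and then $y = a$ by (D3).

The points of $\overline C$ lying on the walls in $\cD$, and on no others, form a $\sigma$-stable face. Choose a $\sigma$-fixed point $w$ in it. Let $y'_k$ be the meet of $y_k$ and its lower covers across the $H$ with $(k,H) \in \cD$. Then
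\[
a_k \vee y_{k-1} \leq y'_k \leq y_k,
\]
so $y' \in \Lambda'$ and $y' \geq a$. By Lem.~\ref{lem:join}, the heights of $y'_k$ and $y_k$ differ exactly at the hyperplanes containing $w_k$. These hyperplanes therefore separate $C_{k-1}$ from $C_k$. Each $H$ does so for only one $k$ modulo $N$, and at all other indices $\alpha_H(w_k)$ has the strict sign it takes on $C_k$.

It follows that $w \in \cU$, that $C^+(w) = C$, and that $y'$ lies over $C^-(w)$. Thus $\tilde w = (w,y')$ is a point of $X$ with $\tilde w^+ = y$. The set $O = X \cap \St(\tilde w)$ is open in $X$ and convex, and lies in $X_l$ by~\eqref{eq:nested}.

\emph{Step 2: $X_l = X_{l-1} \cup O$.} Let $\tilde v \in X_l$ satisfy $\tilde v^+ = y$, so that $v \in \overline C$. Let $H$ be a wall of $C_k$ containing $v_k$. By (D2), the lower cover of $y_k$ across $H$ lies above $\tilde v^-_k$. Moreover $\tilde v^-_k \geq a_k \vee y_{k-1}$, by the definition of $X_l$ and~\eqref{eq:chain}. So $(k,H) \in \cD$.

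Hence every wall of $C$ through $v$ passes through $w$, which implies $v \in \St(w)$. Let $\tilde v'$ be the point of $\St(\tilde w)$ over $v$. Then $(\tilde v')^+$ lies in $[y',y]$ and over $C$, so it equals $y$ by~\eqref{eq:bijection}. Thus $\tilde v = \tilde v' \in O$.

\emph{Step 3: $X_{l-1} \cap O$ is contractible.} Let $\tilde v \in O$. If $\tilde v^+ = y$ then $v \in \overline C$. Conversely, if $v \in \overline C$ then some element of $[\tilde v^-, \tilde v^+] \subseteq [y',y]$ lies over $C$. That element is $y$, so $\tilde v^+ = y$. Hence $X_{l-1} \cap O$ is identified with $\St(w)^\sigma \setminus \overline C$.

Choose the equations of the walls in $\cD$ to be positive on $C$. A point of $\St(w)$ lies outside $\overline C$ exactly when at least one of them is negative there. All of them are negative on $C^-(w)$, and $\cD \neq \varnothing$. So $\St(w)^\sigma \setminus \overline C$ is star-shaped about any $\sigma$-fixed point of $C^-(w)$, and such a point exists by averaging.

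By induction, $X_l$ is now a union of two contractible open sets with contractible intersection. So it is contractible.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:C}]
Apply Prop.~\ref{prop:morse} first with $m = 0$ and $\tilde g = 1$. It shows that $\wt\cU$ is the universal cover of $\cU$, with deck group $P$. In particular, every lift of $\sigma$ to $\wt\cU$ has the form considered there.

By Lem.~\ref{lem:retract}, the preimage of $M$ in $\wt\cU$ is a universal cover of $M$. A finite-order lift of $\sigma$ to this preimage extends to a lift on $\wt\cU$. The extension has finite order, because one of its powers is a deck transformation with a fixed point. The lifted deformation retraction commutes with it, so the two fixed loci are homotopy equivalent. We conclude by Prop.~\ref{prop:morse}.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Galois symmetry}

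Return to the setting of \S~\ref{sec:stokes}, with $P = \pi_1(M)$. The loop $\hat\beta$ winds $d_H$ times around $H$, so $h_H \circ \hat\beta = h_H + 2 d_H$. If $u$ lifts a real linear automorphism $w$ of $\cA$, then $h_{wH} \circ u - h_H$ is constant. Therefore
\begin{equation}\label{eq:winding}
\text{if } u \text{ commutes with } \hat\beta, \text{ then } w \text{ preserves } d.
\end{equation}

Let $g$ be any real linear automorphism of $\cA$ which preserves $d$ and satisfies $g^r = 1$. Define $\sigma \colon \hB \to \hB$ by
\[
(\sigma Q')(\xi) = g \, Q'(\zeta^{-1}\xi).
\]
Then $\sigma^r = 1$, and $\sigma$ acts on the factor $\bB_j$ of~\eqref{eq:product} as $\zeta^{-j} g$. Every lift $\tilde\sigma$ to $\tB$ is a product of lifts on the factors. So Thm.~\ref{thm:C} shows that
\begin{equation}\label{eq:fixed}
\text{if } \tilde\sigma^r = 1, \text{ then the fixed locus of } \tilde\sigma \text{ is nonempty and contractible.}
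\end{equation}

The radius $R$ is $\sigma$-invariant, so $e_{t+1} \circ \sigma = g \circ e_t$. Hence each lift $\tilde\sigma$ determines a lift $\beta(\tilde\sigma)$ of $g$ to $\wt M$, by
\begin{equation}\label{eq:intertwine}
\tilde e_{t+1} \circ \tilde\sigma = \beta(\tilde\sigma) \circ \tilde e_t.
\end{equation}

\begin{lemma}\label{lem:lifts}
The map $\tilde\sigma \mapsto \beta(\tilde\sigma)$ is a bijection onto the set of lifts of $g$ which commute with $\hat\beta$. One has $\tilde\sigma^r = 1$ if and only if $\beta(\tilde\sigma)^r = \hat\beta$. In that case $e_*$ maps the centraliser of $\tilde\sigma$ in $\pi_1(\hB)$ isomorphically onto $C_P(\beta(\tilde\sigma))$.
\end{lemma}

\begin{proof}
From~\eqref{eq:intertwine} and $\tilde e_{t+r} = \hat\beta \circ \tilde e_t$, we see that $\beta(\tilde\sigma)$ commutes with $\hat\beta$, and that
\[
\beta(u\tilde\sigma) = e_*(u) \beta(\tilde\sigma), \qquad \beta(\tilde\sigma u) = \beta(\tilde\sigma) e_*(u), \qquad \beta(\tilde\sigma)^r = \hat\beta \, e_*(\tilde\sigma^r)
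\]
for $u \in \pi_1(\hB)$. By Thm.~\ref{thm:untwisted}, $e_*$ is an isomorphism onto $C_P(\hat\beta)$. This gives the first two claims. It also gives the third, because $\beta(\tilde\sigma)^r = \hat\beta$ implies $C_P(\beta(\tilde\sigma)) \subseteq C_P(\hat\beta)$.
\end{proof}

\subsection{Centralisers}

\begin{proof}[Proof of Thm.~\ref{thm:A}]
Apply the above to $g|_Z$, so that $\bB_Q$ is the fixed locus of $\sigma$. This is a nonempty complement of complex hyperplanes in a complex vector space, so it is connected. Let $\tilde\sigma$ be the lift fixing $\wt Q$. Then $\tilde\sigma^r = 1$ and $\beta(\tilde\sigma) = \beta_Q$.

The fixed locus $\tB_Q$ of $\tilde\sigma$ is open and closed in the preimage of $\bB_Q$, and is contractible by~\eqref{eq:fixed}. So it is the universal cover of $\bB_Q$. This shows that $\bB_Q$ is aspherical, and so is $\bB_\Theta$ by Lem.~\ref{lem:quotient}.

The group $\Gamma_Q$ is the stabiliser of $\tB_Q$ in $\pi_1(\hB)$. This stabiliser is the centraliser of $\tilde\sigma$, since two lifts of $\sigma$ with a common fixed point are equal. Lem.~\ref{lem:lifts} now gives $\Gamma_Q \simeq C_{\PB_Z}(\beta_Q)$.

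The group $\Gamma_\Theta$ consists of the lifts to $\tB_Q$ of the elements of $W_Q$, and is an extension of $W_Q$ by $\Gamma_Q$. The maps $e_t$ are $W_Q$-equivariant. So they induce a morphism $e_* \colon \Gamma_\Theta \to \Br_Z$, compatible with the projections to $W(Z)$, such that $\tilde e_t \circ u = e_*(u) \circ \tilde e_t$ for all $t$. On $\tB_Q$ one has $\tilde e_{t+1} = \beta_Q \circ \tilde e_t$, so the image commutes with $\beta_Q$.

Conversely, an element of $C_{\Br_Z}(\beta_Q)$ commutes with $\hat\beta = \beta_Q^r$. Its image in $W(Z)$ commutes with $g|_Z$, and preserves $d$ by~\eqref{eq:winding}; so it lies in $W_Q$. Thus $\Gamma_\Theta \to C_{\Br_Z}(\beta_Q)$ is a morphism of extensions of $W_Q$ which is bijective on the kernels. Hence it is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:linear}
Every local WMCG of type $\g$, pure or full, embeds in $\Br_\g$. In particular it is linear.
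\end{corollary}

\begin{proof}
It suffices to embed $\Br_Z$. Apply \S~\ref{sec:cabling} to the flat $Z$ of the root arrangement, and choose a chamber $D$ of the localisation. The pointwise stabiliser of $Z$ in $W$ permutes such chambers simply transitively. So the subgroup $W' \subseteq W$ preserving both $Z$ and $D$ maps isomorphically onto $W(Z)$.

By averaging, $W'$ fixes a point $w \in D$. Then $c(\cdot,w) \colon Z_{\reg} \to \ft_{\reg}$ is $W'$-equivariant, and induces a morphism $\Br_Z \to \Br_\g$. This is injective on $\PB_Z$ by Prop.~\ref{prop:injective}, and induces the inclusion $W' \subseteq W$ on the quotients. So it is injective. Finally, $\Br_\g$ is an Artin group of spherical type, and these are linear~\cite{CW,Dig}.
\end{proof}

\subsection{Which braids occur}\label{sec:which}

\begin{proof}[Proof of Thm.~\ref{thm:B}]
(1) We first compute $\hat\beta$, recovering a formula of~\cite{JKLT}. The space $\hB$ is connected, and is determined by the chain of Levi subsystems $\Phi_j = \{ \alpha \mid d_\alpha < j \}$, with $\Phi_1 = \varnothing$. After conjugating by $W$, these are generated by sets of simple roots $I_1 \subseteq \dots \subseteq I_p$~\cite[\S~4.2]{DRT}. Every such chain with $I_1 = \varnothing$ occurs: take $A_j$ real and dominant, annihilated by exactly the simple roots in $I_j$. For these base points $\gamma(1,\cdot)$ is the standard parabolic inclusion. Iterating~\eqref{eq:recursion} then shows that $\hat\beta$ is the braid~\eqref{eq:multitwist}. Since $\beta_Q^r = \hat\beta$, the condition is necessary.

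Conversely, suppose that $\beta \in \Br_\g$ satisfies the condition. After conjugation we have $\beta^r = \hat\beta$, for some $r \geq 1$ and one of these spaces $\hB$. The image $g \in W$ of $\beta$ satisfies $g^r = 1$, and preserves $d$ by~\eqref{eq:winding}. By Lem.~\ref{lem:lifts}, $\beta = \beta(\tilde\sigma)$ for a lift with $\tilde\sigma^r = 1$. By~\eqref{eq:fixed} this lift has a fixed point. The image of that point in $\hB$ is a toral irregular type, whose Stokes braid is $\beta$ by~\eqref{eq:intertwine}.

(2) The conjugacy class of the Stokes braid is constant on the connected space $\bB_Q$ (cf.~\cite[Prop.~6.8]{JKLT}). Conversely, let $Q$ and $Q'$ have conjugate Stokes braids, and write them with the same $r$ and $p$. After replacing $Q'$ by a $W$-conjugate, the braids are conjugate under $\PB_\g$. They then have the same image $g$ in $W$, and their $r$-th powers have the same winding numbers $d_H$. So $Q' \in \bB_Q$.

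(3) The map sends the class of $Q'$ to the loop $t \mapsto e_t(Q')$, and $\ft_{\reg}/W$ is aspherical. Each component of the free loop space of an aspherical space is aspherical, and evaluation at $t = 0$ identifies its fundamental group with the centraliser of the loop. So the claim follows from Thm.~\ref{thm:A}.
\end{proof}

\section{A three-coloured operad}\label{sec:operad}

The nodes of a generalised fission tree are small green, large green or blue~\cite[Def.~8.1]{DRT}. We take these as the colours $\mathsf s$, $\mathsf l$, $\mathsf b$. A signature consists of a nonempty list of input colours $c_1, \dots, c_n$ and an output colour. Call it \emph{admissible} in the following cases:
\begin{enumerate}
\item the output is $\mathsf s$, and the list is $(\mathsf s)$;
\item the output is $\mathsf l$, all inputs are green, and the list is not $(\mathsf s)$;
\item the output is $\mathsf b$, all inputs except possibly the last are green, and the list is not $(\mathsf s)$.
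\end{enumerate}
Admissible signatures are closed under substitution.

To an admissible signature with $k$ green inputs we attach an arrangement in $\R^k$. If the output is green, it consists of the hyperplanes $v_i = v_j$. If the output is blue, it consists of the hyperplanes $v_i = \pm v_j$, together with $v_i = 0$ whenever $c_i = \mathsf l$ or there is a blue input. These are root arrangements or restrictions of root arrangements of type $D$~\cite[Thm.~8.1]{DRT}, so they are simplicial.

\begin{definition}
The operations of $\mathscr P$ with a given admissible signature form the fundamental group of the complement of this arrangement, based at the convex set $v_1 > \dots > v_k > 0$. There are no operations with other signatures. Composition at the $i$-th green input, and at the blue input, is induced respectively by
\[
(v,w) \longmapsto (v_1, \dots, v_{i-1}, v_i + \epsilon w_1, \dots, v_i + \epsilon w_m, v_{i+1}, \dots, v_k)
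\]
and $(v,w) \mapsto (v, \epsilon w)$. Here $\epsilon > 0$ is small enough for the given pair of loops.
\end{definition}

\begin{proof}[Proof of Thm.~\ref{thm:D}]
The compositions are group morphisms, since they are induced by continuous maps preserving the base sets. The two ways of performing a double insertion give the same loop for suitable small scales, which proves associativity. The units are the trivial groups of signature $(c;c)$. The part involving only $\mathsf l$ is the pure braid group operad.

For injectivity, let $Y$ be the subspace where the $m$ inserted coordinates are equal (green input) or vanish (blue input). It is a flat of the composite arrangement; in the blue case this uses that the inner list is not $(\mathsf s)$. The localisation at $Y$ is the pullback of the inner arrangement.

We check that the restriction to $Y$ is the outer arrangement. Only the hyperplanes $v_i = 0$, for a blue output, need attention. Insertion at an input $\mathsf s$ changes nothing. At an input $c_i = \mathsf l$, either the inner list is $(\mathsf l)$, or $m \geq 2$ and the sum of two inserted coordinates restricts to $2v_i$. At the blue input, either the inner list is $(\mathsf b)$, or $m \geq 1$ and $v_i - w_1$ restricts to $v_i$ for every $i$. So each composition is a cabling morphism, and is injective by Prop.~\ref{prop:injective}.

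Now let $Q$ be untwisted of classical type. In type $D$ use the colours of $\mathcal T_Q$. In types $A$, $B$ and $C$ regard every node which is not blue as large green. Order the children of each node with the blue one last. Each node other than a leaf then has an admissible signature: in type $D$, a large or blue node accounts for at least two coordinates, and a small node for exactly one.

As in~\cite[Def.~9.1]{DRT}, define $\mathscr P(\mathcal T_Q)$ as the image of the iterated composition along the tree. By injectivity, it is the product of the groups attached to these signatures. Consider a node with $k$ green children. If it is green, it contributes $\PB_k$. If it is blue, it contributes the pure braid group of type $B_k$, with one exception. In type $D$, the blue node without blue children contributes the group $\PB^{BC,D}_{r_0,s_0}$ of~\cite[\S~8]{DRT}, where $r_0$ and $s_0$ count its large and small children. By~\cite[Thms.~6.2, 7.2 and~8.2]{DRT}, $\Gamma_Q$ is the product of exactly these groups.
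\end{proof}

\section{Outlook}

All our results are local: the underlying pointed curve is fixed. It would be natural to combine Thm.~\ref{thm:A} with the mapping class group of the curve, so as to describe the global WMCGs.

Our proofs also rely on real chambers. This suffices for all structure groups, but the statement of Thm.~\ref{thm:A} makes sense for any complex reflection group, and we do not prove it in that generality. There it would imply the asphericity of all restrictions of reflection arrangements, the question studied in~\cite{ADR}.

\end{document}
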